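\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\mathsf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Eigenvalue asymptotics on a half-line]
{Eigenvalue asymptotics for non-self-adjoint Schr\"odinger operators on a half-line: the exact regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shin proved a Bohr--Sommerfeld formula for the eigenvalues of $-u''+Vu=Eu$ on the half-line, with a Robin
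condition at $0$, when $V$ is a complex monic polynomial. We prove the formula to all orders for non-analytic
complex potentials $V\sim x^m+\cdots$, where $m\geq2$ is real, and we find exactly how much regularity it needs.
If $\Im V=O(x^{m/2-1})$, smoothness is enough. If $\Im V\sim bx^\beta$ with $\beta>m/2-1$, the formula holds for
potentials of Gevrey order $(m+2)/(2\beta+2-m)$ whose type is less than an explicit constant $A_*$, and it can fail
for type $A_*$. For larger types we determine how far the eigenvalues can stray, to leading order, from the
Bohr--Sommerfeld curve.
\end{abstract}

\maketitle

\section{\bf Introduction and results}\label{intro}

This paper concerns the eigenvalue problem
\begin{equation}\label{eq}
-u''(x)+V(x)u(x)=Eu(x),\quad 0\leq x<+\infty,
\end{equation}
\begin{equation}\label{bc}
u(0)\cos\theta+u'(0)\sin\theta=0,\qquad u\in L^2(0,\infty),
\end{equation}
where $\theta\in\C$ and $V$ is complex-valued. The eigenvalues $E_0,E_1,\dots$ are listed by non-decreasing modulus,
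with algebraic multiplicity. We put $\kappa=\frac14$ if $\sin\theta\neq0$ and $\kappa=\frac34$ if $\sin\theta=0$.

For a monic polynomial $V$ of degree $m\geq3$, Shin \cite[Theorem 1.1]{Shin} proved that
\begin{equation}\label{shin}
\sum_{j=0}^{m+1}c_jE_n^{\frac12+\frac{1-j}{m}}+\frac{\cot\theta}{\pi}E_n^{-\frac12}
+O\left(|E_n|^{-\frac12-\frac1m}\right)=n+\kappa .
\end{equation}
Here the $c_j$ are explicit polynomials in the coefficients of $V$, and the term with $\cot\theta$ is omitted when
$\sin\theta=0$. For polynomials, the existence of expansions to all orders is due to Fedoryuk \cite{Fedoryuk}; see
also \cite{HR,Shin05,Shin10,Voros}. For real potentials, the formulas of Titchmarsh \cite{Titchmarsh} need only a few
derivatives.

Much less is known when $V$ is neither real nor analytic. Mityagin and Siegl \cite{MS} obtained eigenvalue asymptotics
on the line for complex perturbations of size $O(|x|^{m/2-1-c})$, $c>0$, and Fedosova and Nursultanov \cite{FN} studied
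the influence of the smoothness of a localized perturbation. Larger imaginary parts, such as those allowed in
\eqref{shin}, can make the spectral projections grow rapidly \cite{MSV}. The Bohr--Sommerfeld rules known to us in such
strongly non-normal situations, for example \cite{DLF,Rouby}, assume analyticity. For potentials with a non-real
leading term, the instability of the spectrum was studied by Ishkin \cite{Ishkin}.

We will determine the exact regularity that \eqref{shin} requires. Throughout, $m\geq2$ is real,
$V\in C^\infty[0,\infty)$, and
\begin{equation}\label{H}
V(x)\sim x^m+\sum_{j\geq1}a_jx^{m_j}\quad(x\to+\infty),\qquad a_j\in\C,\quad m>m_1>m_2>\dots\to-\infty,
\end{equation}
where the expansion may be differentiated any number of times. There are two cases.
\begin{itemize}
\item[(I)] $\Im V(x)=O(x^{m/2-1})$. We then put $\beta=\frac m2-1$.
\item[(II)] $\Im V(x)=(b+o(1))x^\beta$ with $b\neq0$ and $\frac m2-1<\beta<m$. After complex conjugation we may, and
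will, assume $b>0$.
\end{itemize}

We first describe the Bohr--Sommerfeld series. Let $\p=p_0+p_1+\cdots$ be the formal WKB solution of
\begin{equation}\label{wkb}
\p^2=E-V+\p^{1/2}\left(\p^{-1/2}\right)''.
\end{equation}
Thus $p_0=(E-V)^{1/2}$, $p_1=\frac18V''(E-V)^{-3/2}+\frac5{32}V'^2(E-V)^{-5/2}$, and $p_k$ is a linear combination of terms
\begin{equation}\label{pk}
V^{(i_1)}\cdots V^{(i_l)}(E-V)^{\frac12-k-l},\qquad i_1,\dots,i_l\geq1,\quad i_1+\dots+i_l=2k .
\end{equation}
We may expand $\p$ in powers of $E$, or we may insert \eqref{H} and expand about $E-x^m$. This gives the formal series
\begin{equation}\label{two}
\sum_{r\geq0}D_r(x)E^{\frac12-r}\qquad\text{and}\qquad\sum_{l\geq0}\sum_\mu d_{l,\mu}\,x^\mu(E-x^m)^{\frac12-l},
\end{equation}
where $D_0=1$, $D_1=-\frac12V$, $D_2=\frac18(V''-V^2)$, and so on. Only finitely many nonzero $d_{l,\mu}$ have
$ml-\mu$ below a given bound. Let $I_r$ be the constant term in the expansion of $\int_0^RD_r\,dx$ in powers of $R$ and
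$\log R$ as $R\to\infty$, and let
\[
J_{l,\mu}(E)=\frac1mB\left(\frac{\mu+1}m,\frac32-l\right)E^{\frac12-l+\frac{\mu+1}m}.
\]
At a pole in $\mu$ we take the constant term of the Laurent series in $\mu$, which contains $\log E$. Define
\begin{equation}\label{Phi}
\begin{aligned}
\Psi(E)&=\sum_{l,\mu}d_{l,\mu}J_{l,\mu}(E)+\sum_{r\geq1}I_rE^{\frac12-r},\\
\Phi(E)&=\frac1\pi\Psi(E)+\frac1\pi\arctan\left(\frac{\cot\theta}{\p(0)}-\frac{\p'(0)}{2\p(0)^2}\right).
\end{aligned}
\end{equation}
The arctangent is expanded in powers of $E^{-1/2}$, and it is omitted when $\sin\theta=0$. For $K>0$, let $\Phi_K$ be
the finite sum of the terms $cE^\alpha$ and $cE^\alpha\log E$ of $\Phi$ with $\alpha\geq-K$.

Next we describe the threshold in case (II). Put
\[
s=\frac{m+2}{2\beta+2-m}\in(1,\infty).
\]
The {\it type} $\cA(V)\in[0,\infty]$ is the infimum of the numbers $A>0$ such that, for some $C$,
\begin{equation}\label{gevrey}
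|V^{(k)}(x)|\leq CA^kk!^s(1+x)^{m-k}\quad\text{for all $x\geq0$ and $k\geq0$.}
\end{equation}
Polynomials have type $0$. So does any function that satisfies \eqref{gevrey} with a smaller exponent than $s$. For
real $\epsilon$ and $0\leq\tau\leq1$ let
\[
G_\epsilon(\tau)=\int_0^\tau\frac{\epsilon-bt^\beta}{\sqrt{1-t^m}}\,dt,\qquad
g_\epsilon(\tau)=\max\big\{0,\ \min\{G_\epsilon(\tau),\,G_\epsilon(\tau)-G_\epsilon(1)\}\big\}.
\]
The equation $G_\epsilon(1)=0$ has the single solution
$\epsilon_0=bB\big(\frac{\beta+1}m,\frac12\big)/B\big(\frac1m,\frac12\big)\in(0,b)$. Define
\begin{equation}\label{Astar}
A(\epsilon)=\inf_{0<\tau<1}2\tau\sqrt{1-\tau^m}\left(\frac s{g_\epsilon(\tau)}\right)^s,\qquad A_*=A(\epsilon_0).
\end{equation}
We have $A(\epsilon)>0$, because $g_\epsilon(\tau)\leq C\tau\sqrt{1-\tau^m}$ and $s>1$. Also, $A(\epsilon)$ is finite
exactly when $0<\epsilon<b$.

\begin{theorem}\label{main}
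Let $V$ satisfy \eqref{H} and let $\theta\in\C$. In case {\rm(II)} assume that $\cA(V)<A_*$. Then all but finitely many
eigenvalues of \eqref{eq}, \eqref{bc} are simple, and for every $K>0$
\begin{equation}\label{BS}
\Phi_K(E_n)=n+\kappa+O\left(|E_n|^{-K}\right)\quad\text{as $n\to+\infty$.}
\end{equation}
\end{theorem}

In case (II), \eqref{BS} implies that $\Im E_n/|E_n|^{\beta/m}\to\epsilon_0$; see \eqref{ImPhi}. The second theorem
says what can happen once the type reaches $A_*$. Call a potential {\it elementary} if it is a finite linear
combination of real powers of $1+x$ with leading term $(1+x)^m$. Monic polynomials are elementary, and elementary
potentials have type $0$.

\begin{theorem}\label{sharp}
Consider case {\rm(II)}, with any $\theta\in\C$.
\begin{itemize}
\item[(i)] For every $V$ satisfying \eqref{H}, each limit point $\epsilon\in[-\infty,\infty]$ of
$\Im E_n/|E_n|^{\beta/m}$ lies in $[0,b]$, and either $\epsilon=\epsilon_0$ or $A(\epsilon)\leq\cA(V)$.
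\item[(ii)] Let $U$ be elementary and $0<\epsilon<b$. Let $\lambda_j\in\C$ be any sequence with
$\Re\lambda_j\to+\infty$ and $\Im\lambda_j/|\lambda_j|^{\beta/m}\to\epsilon$. Then there is a complex Schwartz function $q$
on $[0,\infty)$ with $\cA(U+q)\leq A(\epsilon)$ such that, for infinitely many $j$, the problem with potential $U+q$ has
an eigenvalue within distance $1/|\lambda_j|$ of $\lambda_j$.
\end{itemize}
\end{theorem}

Consequently the exponent $s$, the constant $A_*$ and the strict inequality in Theorem \ref{main} are all optimal
(Corollary \ref{iff}). For example, $s=\frac53$ for perturbations of $x^3+ix^2$. Optimality refers to classes of
potentials: we do not claim that \eqref{BS} fails for each individual $V$ with $\cA(V)\geq A_*$.

\begin{remark}{\rm
The constant $A_*$ can be guessed as follows. Near $x=\tau|E|^{1/m}$, a potential satisfying \eqref{gevrey} can reflect
a wave of momentum $p_0$ with amplitude about $\exp[-s(2|p_0|x/A)^{1/s}]$. The imaginary part of $V$ amplifies the
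reflected wave by $\exp[g_{\epsilon_0}(\tau)|E|^{(\beta+1)/m-1/2}]$. The product is small for all $\tau$ when $A<A_*$.}
\end{remark}

The proofs borrow several ideas. The decaying solution is expressed through two solutions that decay in complex
directions, as in Sibuya \cite{Sibuya} and Shin \cite{Shin}. Progressive paths and Langer's variable are classical
\cite{Olver}. Almost analytic extension of Gevrey functions by truncated Taylor series goes back to Dyn'kin
\cite{Dynkin}. Theorem \ref{sharp}(ii) combines WKB quasimodes of the kind found by Davies \cite{Davies} with an
inductive placement of sparse bumps, as used by B\"ogli \cite{Bogli} for decaying potentials.

Section \ref{conseq} contains consequences of the two theorems. Section \ref{model} treats elementary potentials. In
Section \ref{curves} we construct complex curves along which the problem is stable, and in Section \ref{near} we move
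the non-analytic equation onto these curves. The theorems are proved in Sections \ref{proof1} and \ref{proof2}. The
series $\Psi$ is computed in the Appendix.

\section{\bf Direct and inverse spectral consequences}\label{conseq}

We begin with the form that \eqref{shin} takes for perturbed polynomials. The case $q=0$ is Shin's theorem.

\begin{corollary}\label{poly}
Let $m\geq2$ be an integer and $V=x^m+P+q$, where $P=a_1x^{m-1}+\dots+a_m$ and $q=O(x^{-2})$ at infinity. Suppose that
$V$ satisfies the hypotheses of Theorem \ref{main}. Then
\[
\sum_{j=0}^{m+1}c_jE_n^{\frac12+\frac{1-j}m}+\frac1\pi\left(\cot\theta-\frac12\int_0^\infty q\,dx\right)E_n^{-\frac12}
+O\left(|E_n|^{-\frac12-\frac1m}\right)=n+\kappa,
\]
with $\cot\theta$ omitted if $\sin\theta=0$. Here
\[
c_j=\frac1{\pi m}\sum_{j/m\leq l\leq j}(-1)^lb_{j,l}\,B\left(l-\frac{j-1}m,\frac32-l\right),
\]
and $b_{j,l}$ is the coefficient of $x^{ml-j}$ in $\binom{1/2}lP^l$. Given $m$ and $\kappa$, the eigenvalues determine $P$
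and $\cot\theta-\frac12\int_0^\infty q\,dx$.
\end{corollary}

\begin{proof}
The exponent of $E$ in $J_{l,\mu}$ is $\frac12+\frac{1-j}m$ with $j=ml-\mu$. Terms that involve $q$, or some $p_k$ with
$k\geq1$, have $j\geq m+2$. The others come from $(E-x^m-P)^{1/2}$ and give the $c_j$. Logarithms occur only with
$E^{-3/2},E^{-5/2},\dots$, and $I_1=-\frac12\int_0^\infty q$. The arctangent equals
$E^{-1/2}\cot\theta+O(|E|^{-3/2})$. The last claim follows by induction on $j$, as in \cite{Shin}: for $1\leq j\leq m$,
$c_j$ is a nonzero multiple of $a_j$ plus a polynomial in $a_1,\dots,a_{j-1}$.
\end{proof}

The leading term of $\pi\Phi$ is $\int_0^{E^{1/m}}(E-x^m)^{1/2}dx$. In case (II), the first non-real coefficient
contributes $-\frac{ib}2\int_0^{E^{1/m}}x^\beta(E-x^m)^{-1/2}dx$. Hence, if $E=X^m+i\epsilon X^\beta$ with $X\to+\infty$ and
$\arg E\to0$, then
\begin{equation}\label{ImPhi}
2\pi\Im\Phi_K(E)=X^{\beta+1-\frac m2}\big(G_\epsilon(1)+o(1+|\epsilon|)\big).
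\end{equation}

\begin{corollary}\label{iff}
Let $U$ be an elementary potential in case {\rm(II)} and let $A\geq0$. Formula \eqref{BS} holds for all $V=U+q$ with $q$
Schwartz and $\cA(V)\leq A$ if and only if $A<A_*$. More precisely:
\begin{itemize}
\item[(i)] if $A=A_*$, there is such a $V$ for which the distance from $\Phi_K(E_n)$ to $\Z+\kappa$ does not tend to $0$;
\item[(ii)] if $A>A_*$, there are such a $V$ and $c>0$ with $|\Im\Phi_K(E_n)|\geq c|E_n|^{\frac{\beta+1}m-\frac12}$ for
infinitely many $n$.
\end{itemize}
In {\rm(ii)} the error has the same order as the first non-real term of the series.
\end{corollary}

\begin{proof}
Theorem \ref{main} covers $A<A_*$. The functions $\Phi_K$ of $U$ and of $U+q$ differ by $O(|E|^{-1/2})$, and $\Phi_K'$ is
bounded for large $E$. For (i), define $\lambda_j$ by $\Phi_K(\lambda_j)=j+\kappa+\frac12$ and $\arg\lambda_j\to0$, using the
series of $U$. By \eqref{ImPhi}, Theorem \ref{sharp}(ii) applies with $\epsilon=\epsilon_0$. For (ii), note that
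$A(\epsilon)$ is upper semicontinuous, so $A(\epsilon)<A$ for some $\epsilon\neq\epsilon_0$. Apply Theorem \ref{sharp}(ii)
with this $\epsilon$, and use \eqref{ImPhi}.
\end{proof}

\section{\bf Sibuya's method for elementary potentials}\label{model}

We first recall some standard facts. The problem \eqref{eq}, \eqref{bc} defines an m-sectorial operator with compact
resolvent. Its eigenvalues, counted with multiplicity, move continuously under perturbations that are small in the form
sense \cite[Chap.~VI]{Kato}. The imaginary part of its form has relative bound $0$ with respect to the real part, so
$\arg E_n\to0$.

Equation \eqref{eq} has a nonzero $L^2$ solution $u$, unique up to a factor. If $\Re(V-E)>0$ on $[x_0,\infty)$, then
$|u|^2$ is convex and integrable there, and so
\begin{equation}\label{decay}
\Re\big(u'(x_0)\overline{u(x_0)}\big)\leq0 .
\end{equation}
Normalized by $u(x_0)=1$, this solution is locally holomorphic in $E$. The multiplicity of an eigenvalue is its order as
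a zero of $u(0)\cos\theta+u'(0)\sin\theta$.

The following notation is used from now on. We fix a large integer $L$. By re-expanding \eqref{H} in powers of $1+x$, we
choose an elementary $U$ with
\begin{equation}\label{VU}
|(V-U)^{(k)}(x)|\leq C_k(1+x)^{-L-k},\qquad k\geq0 .
\end{equation}
With $\eta>0$ small and fixed, we consider energies with
\begin{equation}\label{sector}
\Re E=X^m,\qquad|\Im E|\leq\eta X^m,\qquad X\to+\infty,
\end{equation}
and we write
\[
Q=U-E,\quad\tau=x/X,\quad R=X^{1/2},\quad N=X^{1+\frac m2},\quad\delta=X^{\beta-m},\quad\Lambda=N\delta .
\]
In case (I), $\Lambda=1$. In case (II), $\Lambda^s=N$ and $\delta=\Lambda^{1-s}$.

The symbol $\cN$ stands for any scalar, vector or matrix that is $O(X^{C-cL})$ with $c,C>0$ independent of $L$. Implied
constants may depend on $L$ and $\eta$, but the exponent in a factor $X^C$ never does. Thus $X^C\cN=\cN$.

Let $\p_U$ and $\p_V$ denote $p_0+\dots+p_L$ for the potentials $U$ and $V$. By \eqref{pk}, wherever $|z|\leq3X$ and
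$|E-U(z)|\geq cX^m$ in $\Re z\geq0$, we have
\begin{equation}\label{pkbound}
p_k^{(j)}(z)=O\left(X^{\frac m2-mk}(1+|z|)^{-2k-j}\right).
\end{equation}
The same holds for $V$ on $[0,R]$. Hence $\p_U$ and $\p_V$ satisfy \eqref{wkb} there up to an error $\cN$, and this
relation may be differentiated. Moreover, $\int(\p_U-p_0)\,dz=o(1)$ along all the paths used below.

Let $\phi=\frac\pi{m+1}$ and $\Omega=\{|z|\leq3X,\ |\arg z|\leq\phi\}$. Since $X^{-m}U(Xw)\to w^m$, the function $Q$ has a
single zero $z_0=X(1+O(\eta))$ in $\Omega$. With constants depending only on $m$,
\begin{equation}\label{Qbound}
|Q(z)|\asymp X^{m-1}|z-z_0|,\qquad|Q'(z)|\leq CX^{m-1}\qquad(z\in\Omega).
\end{equation}
Starting from the branch $\p_U(0)\approx\sqrt E$, put
\[
S(z)=\int_0^z\p_U\,dz,\qquad e_\pm=\p_U^{-1/2}e^{\pm iS}.
\]
We continue $e_+$ to the point $2X$ above $z_0$ and $e_-$ below $z_0$, keeping a distance at least $cX$ from $z_0$. Let
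$S_\pm$ be the corresponding values of $S(2X)$, and let $\Theta_U=\frac12(S_++S_-)$.

\begin{lemma}\label{sib}
Fix $0<\tau_1<1$, let $\eta$ be small, and put $\Omega_1=\{|z|\leq\tau_1X,\ |\arg z|\leq\eta\}$. The equation $f''=Qf$ has
solutions $f_\pm$ such that
\begin{equation}\label{fpm}
f_\pm=e_\pm(1+\cN),\qquad f_\pm'=e_\pm'+\cN e_\pm\qquad\text{on $\Omega_1\cup\{2X\}$.}
\end{equation}
If a nonzero solution $f=c_+f_++c_-f_-$ satisfies $\Re(f'\overline f)\leq0$ at $2X$, then
\begin{gather}
c_+/c_-=ie^{-2i\Theta_U}(1+\cN),\label{ratio}\\
|c_\mp|\asymp X^{-\frac m4}\left|e^{\pm iS_\pm}\right|\left(X^{\frac m2}|f(2X)|+|f'(2X)|\right).\label{size}
\end{gather}
\end{lemma}

\begin{proof}
Join $z\in\Omega_1\cup\{2X\}$ to $z_+=3Xe^{i\phi}$ as follows: move in the direction $e^{2\pi i/3}$ until the ray
$\arg z=\phi$ is reached, and then follow this ray. In the variable $w=z/X$ these paths stay away from $1$, and on them
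$X^{-m/2}\p_U=\sqrt{1-w^m}+O(\eta)+o(1)$. For $0\leq\arg w\leq\phi$ we have $\arg\sqrt{1-w^m}\in[-\frac\pi2,0]$. On the
ray, $1-w^m=1+|w|^me^{-i\phi}$, so this argument lies in $[-\frac\phi2,0]$. Therefore $\arg(\p_U\,dz)$ is within
$O(\eta)+o(1)$ of $[\frac\phi2,\frac{2\pi}3]$, and $\Im S$ increases along each path.

We have $e_+''=(Q+\varrho)e_+$ with $\varrho=\cN$. Let $f_+$ be the solution with the same Cauchy data as $e_+$ at $z_+$.
Then $h=f_+/e_+$ satisfies
\[
h(z)=1-\int_{z_+}^z\frac{1-e^{2i(S(t)-S(z))}}{2i\,\p_U(t)}\,\varrho(t)h(t)\,dt .
\]
The exponential has modulus at most $1$, so $h=1+\cN$ and $h'=\cN$. The solution $f_-$ is constructed in the same way
from the reflected paths. This proves \eqref{fpm}.

Write $\cW(f,g)=fg'-f'g$. Evaluation at $0$ gives $\cW(f_+,f_-)=-2i+\cN$. At $2X$ the upper and lower values of $\p_U$ are
opposite, with arguments near $-\frac\pi2$ and $\frac\pi2$. Hence at this point $e_-/e_+=-ie^{-2i\Theta_U}$, and
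$e_+'/e_+=e_-'/e_-=:\sigma$, where $|\sigma|\asymp X^{m/2}$ and $|\arg\sigma|\leq\frac\pi4$. The sign condition on $f$ gives
$|\sigma f-f'|\asymp X^{m/2}|f|+|f'|$ at $2X$. Therefore
\[
\cW(f,f_\pm)=e_\pm(2X)\,(\sigma f-f')(2X)\,(1+\cN).
\]
Since $c_\pm=\pm\cW(f,f_\mp)/\cW(f_+,f_-)$, we obtain \eqref{ratio} and \eqref{size}.
\end{proof}

\section{\bf Admissible curves}\label{curves}

A real function $\psi\in C^1[0,2]$ defines a curve
\[
\gamma(x)=x+iy(x),\qquad y(x)=\delta X\psi(x/X),\qquad0\leq x\leq2X .
\]

\begin{definition}{\rm
A family of pairs $(E,\psi)$, with $E$ as in \eqref{sector}, is {\it admissible} if:
\begin{itemize}
\item[(a)] $\psi(0)=\psi(2)=0$, and $\psi'$ is uniformly bounded;
\item[(b)] $Q(\gamma)\gamma'^2\notin(-\infty,0]$ on $[0,2X]$;
\item[(c)] in case (II), either $\psi\equiv0$, or there are fixed $A>\cA(V)$ and $0<\vartheta<1$ such that
\begin{equation}\label{c}
A\left(2\sqrt{|1-\tau^m|+2\eta}\right)^{s-1}|\psi(\tau)|^s\leq(\vartheta s)^s\,\tau,\qquad0\leq\tau\leq2 .
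\end{equation}
\end{itemize}}
\end{definition}

Condition (b) says that $\gamma$ is a progressive path. Condition (c) says that $\gamma$ is close enough to the real axis
for $V$ to behave like an analytic function. If (a) holds, then for $\tau\geq1+\frac\eta2$
\[
\Re\big(Q(\gamma)\gamma'^2\big)=X^m(\tau^m-1+o(1))>0 .
\]
So (b) needs to be checked only for $\tau\leq1+\frac\eta2$. To {\it cut off} $\psi$ will mean to multiply it by a fixed
smooth function with values in $[0,1]$ that equals $1$ for $\tau\leq1+\frac\eta2$ and $0$ for $\tau\geq1+\eta$.

\begin{lemma}\label{crit}
In case {\rm(II)}, let $0<A<A(\epsilon)$ and $C_1>0$. There are $\vartheta<1$ and $\varsigma>0$ such that, for all small
$\eta$, inequality \eqref{c} holds whenever $|\psi|\leq C_1\tau$, $\psi=0$ on $[1+\eta,2]$, and
$2|\psi|\sqrt{1-\tau^m}\leq g_\epsilon+\varsigma$ on $[0,1]$.
\end{lemma}

\begin{proof}
Choose $\vartheta$ with $A/A(\epsilon)<\vartheta^s<1$. Since $s>1$, the bound $|\psi|\leq C_1\tau$ gives \eqref{c} for
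$\tau\leq\tau_0$ and for $|\tau-1|\leq\tau_0$, provided that $\tau_0$ is small and $\eta\leq\tau_0$. On
$[\tau_0,1-\tau_0]$, as $\varsigma,\eta\to0$, the left side of \eqref{c} is at most
\[
\frac{A\,g_\epsilon(\tau)^s}{2\sqrt{1-\tau^m}}+o(1)\leq\frac A{A(\epsilon)}s^s\tau+o(1).\qedhere
\]
\end{proof}

Separating the real and imaginary parts of the coefficients of $U$, write
\[
X^{-m}U(Xw)=W_0(w)+i\delta W_1(w).
\]
The functions $W_0,W_1$ are holomorphic, real for real $w$, and uniformly bounded for $|w|\leq3$, $\Re w\geq0$. There
$W_0\to w^m$ uniformly, and in case (II) $W_1\to bw^\beta$ uniformly.

In case (II), suppose that $\psi(0)=0$, $\psi'=O(1)$ and $\Im E=\epsilon X^\beta$ with $\epsilon$ bounded. Then Taylor's
formula gives, uniformly in $\tau$,
\begin{equation}\label{hpsi}
\Im\big(Q(\gamma)\gamma'^2\big)=-X^\beta\big(h_\psi(\tau)+o(1)\big),\qquad
h_\psi=\epsilon-b\tau^\beta+2(1-\tau^m)\psi'-m\tau^{m-1}\psi .
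\end{equation}
Differentiation shows that
\begin{equation}\label{inth}
\int_0^\tau\frac{h_\psi(t)}{\sqrt{1-t^m}}\,dt=G_\epsilon(\tau)+2\psi(\tau)\sqrt{1-\tau^m},\qquad0\leq\tau\leq1 .
\end{equation}

\begin{lemma}\label{curve1}
Assume the hypotheses of Theorem \ref{main}, and let $\eta$ be small. For each large $X$ there are a number $E_X^*$ and a
function $\psi_X$ such that the pairs $(E,\psi_X)$, with $E\neq E_X^*$ as in \eqref{sector}, form an admissible family.
\end{lemma}

\begin{proof}
For complex $(\lambda,\mathcal E)$ in a small fixed neighborhood of $(0,1)$, write
\[
W_0(w)+\lambda W_1(w)-\mathcal E=(w-w_0)F(w),
\]
where $w_0$ is the zero near $1$. On a thin sector $\{|w|\leq2,\ |\arg w|\leq\alpha\}$ the function $F$ is close to
$(w^m-1)/(w-1)$. So $|F|\asymp1$ and $\arg F$ is small there. Define Langer's variable by
\[
\zeta(w)=(w-w_0)I(w)^{2/3},\qquad I(w)=\frac32\int_0^1\sqrt{t\,F(w_0+t(w-w_0))}\,dt .
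\]
Then $\zeta\zeta'^2=W_0+\lambda W_1-\mathcal E$ and $\zeta'=F^{1/2}I^{-1/3}$. Hence $\zeta$ and $\zeta'$ are bounded and
$\Re\zeta'\geq c>0$, uniformly in $X$. Also, $\zeta$ is holomorphic in $(w,\lambda,\mathcal E)$ and real for real
arguments.

For $\lambda=0$, the quantity $\frac23(-\zeta(0))^{3/2}=\int_0^{w_0}\sqrt{\mathcal E-W_0}\,dw$ tends to a positive multiple
of $\mathcal E^{1/2+1/m}$. So $\partial_{\mathcal E}\zeta(0)$ stays away from $0$ at $(\lambda,\mathcal E)=(0,1)$. For
$(\lambda,\mathcal E)=(i\delta,1+i\epsilon\delta)$ with $\epsilon$ real and bounded,
\[
\Im\zeta(0)=\delta\,\big(\partial_\lambda\zeta(0)+\epsilon\,\partial_{\mathcal E}\zeta(0)\big)\big|_{(0,1)}+O(\delta^2).
\]
By the intermediate value theorem there is $\epsilon=\epsilon_X=O(1)$ with $\Im\zeta(0)=0$. We fix these parameters and put
$E_X^*=X^m+i\epsilon_XX^\beta$.

For real $\tau$ we now have $\Im\zeta'(\tau)=O(\delta)$, and hence $\Im\zeta(\tau)=O(\delta\tau)$. As $\Re\zeta'\geq c$, the
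equation $\Im\zeta(\tau+i\delta\psi)=0$ defines a function $\psi\in C^1[0,\frac32]$ with $|\psi|\leq C_1\tau$. Cauchy's
estimate gives $\zeta''=O(1/\tau)$ between the real axis and this curve. So $\Im\zeta'=O(\delta)$ on the curve, and
$\psi'=-\delta^{-1}\Im\zeta'/\Re\zeta'$ is bounded.

Along the curve, $(U(\gamma)-E_X^*)\gamma'^2=X^m\zeta\,(d\zeta/d\tau)^2$ is real. Since $E-E_X^*$ is purely imaginary and
nonzero,
\[
\Im\big(Q(\gamma)\gamma'^2\big)=-\Im(E-E_X^*)\,\Re(\gamma'^2)\neq0 .
\]
Let $\psi_X$ be $\psi$ cut off. Then (a) and (b) hold.

In case (II), apply \eqref{hpsi} with $E=E_X^*$. It gives $h_\psi=o(1)$ for $\epsilon=\epsilon_X$. By \eqref{inth} at
$\tau=1$ we get $\epsilon_X\to\epsilon_0$. Then \eqref{inth} gives
\begin{equation}\label{limit}
2\psi\sqrt{1-\tau^m}=-G_{\epsilon_0}+o(1)=-g_{\epsilon_0}+o(1)\quad\text{uniformly on $[0,1]$.}
\end{equation}
Here $G_{\epsilon_0}\geq0$, because it vanishes at both ends and first increases, then decreases. Choose $A$ with
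$\cA(V)<A<A_*$. Since $C_1$ does not depend on $\eta$, Lemma \ref{crit} gives (c).
\end{proof}

\begin{lemma}\label{curve2}
In case {\rm(II)}, let $\epsilon\in[-\infty,\infty]$ and $\epsilon\neq\epsilon_0$. Suppose that $\epsilon\notin[0,b]$ or
that $\cA(V)<A(\epsilon)$. Then for small $\eta$ there is a function $\psi$ with the following property. Along any
sequence \eqref{sector} with $\Im E/X^\beta\to\epsilon$, the pairs $(E,\psi)$ are eventually admissible.
\end{lemma}

\begin{proof}
If $\epsilon\notin[0,b]$, take $\psi=0$. Then $\Im Q\neq0$ for $\tau\leq1+\eta$ when $\eta$ is small.

Let $\epsilon\in[0,b]$. Denote by $H_0(\tau)$ the point nearest to $G_\epsilon(\tau)$ in the interval with endpoints $0$ and
$G_\epsilon(1)\neq0$. The function $G_\epsilon$ increases up to $(\epsilon/b)^{1/\beta}$ and then decreases. So $H_0$ runs
monotonically from $0$ to $G_\epsilon(1)$, we have $G_\epsilon-H_0=g_\epsilon$, and $|H_0'|\sqrt{1-\tau^m}\leq b$. Given
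$\varsigma>0$, we can therefore find a smooth function $h$ without zeros on $[0,1]$, with $|h|\leq2b$, such that
\[
H(\tau)=\int_0^\tau\frac{h(t)}{\sqrt{1-t^m}}\,dt\quad\text{satisfies}\quad H(1)=G_\epsilon(1),\quad|H-H_0|\leq\varsigma .
\]
Put $\psi=(H-G_\epsilon)/(2\sqrt{1-\tau^m})$. Near $1$ the numerator is an integral over $[\tau,1]$. This shows that
$\psi\in C^1[0,1]$, and that $|\psi|\leq\frac12C_1\tau$ with $C_1$ independent of $\varsigma$. By \eqref{inth},
$h_\psi=h$.

Choose $A$ with $\cA(V)<A<A(\epsilon)$, take $\varsigma$ from Lemma \ref{crit}, and extend $\psi$ past $1$ as a $C^1$
function. For small $\eta$ we have $h_\psi\neq0$ and $|\psi|\leq C_1\tau$ on $[0,1+\eta]$. Now cut off $\psi$. Then (a) is
clear, (b) follows from \eqref{hpsi}, and (c) follows from Lemma \ref{crit}.
\end{proof}

\section{\bf Asymptotics near the positive real $E$-axis}\label{near}

Put
\begin{equation}\label{Theta}
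\Delta=\int_0^R(\p_V-\p_U)\,dx=o(1),\qquad\Theta=\Theta_U+\Delta .
\end{equation}

\begin{theorem}\label{weyl}
For an admissible family, the $L^2$ solution $u$ of \eqref{eq} can be normalized so that
\begin{align*}
u(0)&=\cos\left(\Theta-\frac\pi4\right)+\cN e^{|\Im\Theta|},\\
u'(0)&=\p_V(0)\sin\left(\Theta-\frac\pi4\right)-\frac{\p_V'(0)}{2\p_V(0)}\cos\left(\Theta-\frac\pi4\right)+\cN e^{|\Im\Theta|}.
\end{align*}
\end{theorem}

We need two lemmas. For a smooth function $F$, write
\[
M[F]=\begin{pmatrix}0&1\\F-E&0\end{pmatrix},\qquad F^\gamma(x)=\sum_{k=0}^L\frac{F^{(k)}(x)}{k!}\,(iy(x))^k .
\]
Note that $|y(x)|\leq C\delta x$ by (a). The first lemma is the only place where \eqref{gevrey} is used.

\begin{lemma}\label{gauge}
Let $\bu=(u,u')^T$, where $u$ solves \eqref{eq}. There is a continuous, piecewise $C^1$ vector function $\bv$ on $[0,2X]$
that equals $\bu$ at both endpoints and satisfies
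\begin{equation}\label{veq}
\bv'=\big(\gamma'M[V^\gamma]+\cN\big)\bv .
\end{equation}
\end{lemma}

\begin{proof}
If $\psi\equiv0$, take $\bv=\bu$. Otherwise put $\omega(x)=X^{m/2}\sqrt{|1-\tau^m|+2\eta}$. We will construct a function
$\widetilde V(x,t)$ with $\widetilde V(x,0)=V(x)$ such that, for $t$ between $0$ and $y(x)$,
\begin{equation}\label{ext}
\widetilde V=\sum_{k=0}^L\frac{V^{(k)}(x)}{k!}(it)^k+\cN,\qquad
e^{2\omega(|y|-|t|)}\,(\partial_x+i\partial_t)\widetilde V=\cN .
\end{equation}
In case (I) we have $\omega|y|=O(1)$, and the Taylor polynomial itself has these properties.

In case (II), let $\nu(x)=(2\omega(x)(1+x)/A)^{1/s}$. Since $\Lambda^s=N$, inequality \eqref{c} implies
\[
2\omega|y|\leq\vartheta s\nu .
\]
Moreover $\nu\geq cX^{m/(2s)}$, and $\nu,\nu'=O(X^C)$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\chi_k(x)=\chi(\nu(x)-k)$, set
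\[
\widetilde V(x,t)=\sum_{k\geq0}\chi_k(x)\frac{V^{(k)}(x)}{k!}(it)^k .
\]
Then
\[
(\partial_x+i\partial_t)\widetilde V=\sum_{\nu-2\leq k\leq\nu}\left((\chi_k-\chi_{k+1})V^{(k+1)}+\chi_k'V^{(k)}\right)\frac{(it)^k}{k!}.
\]
By \eqref{gevrey}, the $k$th term of either sum is $O(X^C\rho_k)$, where
\[
\rho_k=k!^{s-1}\left(\frac{A|t|}{1+x}\right)^k .
\]
We use $|t|^ke^{-2\omega|t|}\leq k!\,(2\omega)^{-k}$ and Stirling's formula. For $\nu-2\leq k\leq\nu$ they give
\begin{equation}\label{key}
\rho_k\,e^{2\omega(|y|-|t|)}\leq\left(\frac{k!}{\nu^k}\right)^se^{2\omega|y|}\leq C\nu^{s/2}e^{-(1-\vartheta)s\nu}=\cN .
\end{equation}
This proves the second part of \eqref{ext}. The sequence $\rho_k$ is log-convex, so its maximum over $L<k\leq\nu$ is attained
at one end. At the lower end $\rho_{L+1}=O(\delta^{L+1})$, and at the upper end \eqref{key} applies. There are at most $\nu$
such terms, so the first part of \eqref{ext} follows.

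Now extend $\bu$ vertically by solving $\partial_t\bu=iM\bu$, where $M=M[\widetilde V]$. By \eqref{ext},
$|\widetilde V-E|\leq X^m(|1-\tau^m|+\eta+o(1))\leq\omega^2$. So the propagator $T(t,t')$ of this equation has norm at most
$e^{\omega|t-t'|}$ with respect to the norm $\omega|u_1|+|u_2|$. The defect $\mathbf d=\partial_x\bu-M\bu$ vanishes at $t=0$
and satisfies
\[
\partial_t\mathbf d=iM\mathbf d+i\big[(\partial_x+i\partial_t)M\big]\bu .
\]
Therefore, by \eqref{ext},
\[
\mathbf d(x,y)=i\int_0^yT(y,t)\big[(\partial_x+i\partial_t)M\big]T(t,y)\,dt\ \bu(x,y)=\cN\,\bu(x,y).
\]
The function $\bv(x)=\bu(x,y(x))$ satisfies $\bv'=\gamma'M\bv+\mathbf d$. This is \eqref{veq}.
\end{proof}

By (b), the principal root $\sqrt{Q(\gamma)\gamma'^2}$ is continuous and has positive real part. We define a branch of
$\sqrt Q$ along $\gamma$ by dividing this root by $\gamma'$, and we put
\[
\cH(x)=\int_x^{2X}\Re\left(\sqrt{Q(\gamma)}\,\gamma'\right)dt .
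\]

\begin{lemma}\label{crude}
For $0\leq x\leq x'\leq2X$, the propagator of $\bff'=\gamma'M[U(\gamma)]\bff$ from $x'$ to $x$ is
$O\big(X^Ce^{\cH(x)-\cH(x')}\big)$.
\end{lemma}

\begin{proof}
Let $I$ be the smallest interval containing all $x$ with $|\gamma(x)-z_0|\leq XN^{-2/3}$; it may be empty. Its length is at
most $2XN^{-2/3}$. By \eqref{Qbound}, $|Q|\leq k^2$ on $I$, where $k=CX^{m/2}N^{-1/3}$. As $k|I|=O(1)$, the propagator within
$I$ is bounded in the norm $k|f_1|+|f_2|$.

Outside $I$ we have $c\leq|Q|\leq CX^m$, and the functions $w_\pm=\sqrt Qf_1\pm f_2$ satisfy
\[
w_\pm'=\pm\sqrt Q\,\gamma'w_\pm+\frac{Q'\gamma'}{4Q}(w_++w_-).
\]
There $|\gamma-z_0|\geq\max\{|x-\Re z_0|,XN^{-2/3}\}$. So \eqref{Qbound} gives $\int|Q'/Q|\,dx\leq C\log X$, with $C$ depending
only on $m$. Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $\bv$ be given by Lemma \ref{gauge}, and put $Y=|\bu(2X)|$. Let $f=c_+f_++c_-f_-$ be the solution of $f''=Qf$ with the
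same Cauchy data as $u$ at $2X$, and let $\bff=(f,f')^T$. By \eqref{decay}, Lemma \ref{sib} applies to $f$; we take
$\tau_1=\frac12$.

The curve $\gamma$ passes either above or below $z_0$. Accordingly $\sqrt Q=ip_0$ or $\sqrt Q=-ip_0$ on it. By Cauchy's
theorem, $e^{\cH(0)}$ is comparable to $|e^{iS_+}|$ in the first case and to $|e^{-iS_-}|$ in the second. So \eqref{size} gives
\begin{equation}\label{lower}
Ye^{\cH(0)}=O\big(X^{m/4}\max|c_\pm|\big).
\end{equation}

{\it The interval $[R,2X]$.} Here $V^\gamma-U(\gamma)=\cN$ by \eqref{VU} and Taylor's formula. Lemma \ref{crude} and
Duhamel's formula for \eqref{veq} give
\begin{equation}\label{outer}
\bv(R)=\bff(\gamma(R))+\cN Ye^{\cH(R)},\qquad\bff(\gamma(R))=O\big(X^CYe^{\cH(R)}\big).
\end{equation}

{\it The interval $[0,R]$.} Suppose that the $k$th derivatives of $F_1$ and $F_2$ are $O(X^C(1+x)^{-k})$ for every $k$.
Directly from the definition of $F^\gamma$,
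\[
(F_1^\gamma)'=\gamma'(F_1')^\gamma+\cN,\qquad(F_1F_2)^\gamma=F_1^\gamma F_2^\gamma+\cN .
\]
Put $\Sigma_\pm=\pm i\int_0^x\p_V\,dx-\frac12\log\p_V$ and $\sigma_\pm=\Sigma_\pm'$. By \eqref{wkb},
$\sigma_\pm'+\sigma_\pm^2=V-E+\cN$, with all derivatives. Hence
\begin{equation}\label{ric}
(\Sigma_\pm^\gamma)'=\gamma'\sigma_\pm^\gamma+\cN,\qquad
(\sigma_\pm^\gamma)'=\gamma'\big(V^\gamma-E-(\sigma_\pm^\gamma)^2\big)+\cN .
\end{equation}
By \eqref{VU} and \eqref{pkbound} we also have
\begin{equation}\label{sig}
\sigma_\pm^\gamma=\pm i\,(E-U(\gamma))^{1/2}+O\big((1+x)^{-2}\big)\qquad\text{on $[0,R]$.}
\end{equation}
In particular $|\sigma_+^\gamma-\sigma_-^\gamma|\asymp X^{m/2}$, and we may write
$\bv=\alpha_+(1,\sigma_+^\gamma)^T+\alpha_-(1,\sigma_-^\gamma)^T$. Then \eqref{veq} and \eqref{ric} give
\begin{equation}\label{alpha}
\alpha_\pm'=(\Sigma_\pm^\gamma)'\alpha_\pm+\cN\,(|\alpha_+|+|\alpha_-|).
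\end{equation}

At $x=R$, the function $\p_V-\p_U$ and its derivatives are $\cN$. So \eqref{fpm} and Taylor's formula show that
\[
(f_\pm,f_\pm')(\gamma(R))=e^{\mp i\Delta+\Sigma_\pm^\gamma(R)}\big((1,\sigma_\pm^\gamma(R))+\cN\big).
\]
This implies $|c_\pm f_\pm(\gamma(R))|\leq C|\bff(\gamma(R))|$. Together with \eqref{outer} it yields
\[
\alpha_\pm(R)=c_\pm e^{\mp i\Delta+\Sigma_\pm^\gamma(R)}+\cN Ye^{\cH(R)}.
\]
By \eqref{ric} and \eqref{sig}, $|\Re(\Sigma_\pm^\gamma)'|\leq-\cH'+C(1+x)^{-2}$. We integrate \eqref{alpha} from $R$ to $0$,
using Gronwall's inequality, and then apply \eqref{lower}. The result is
\[
\alpha_\pm(0)=c_\pm e^{\mp i\Delta}\p_V(0)^{-1/2}+\cN Ye^{\cH(0)}
=c_\pm e^{\mp i\Delta}\p_V(0)^{-1/2}+\cN\max|c_\pm| .
\]
By \eqref{ratio}, we can multiply $u$ by a constant so that
$\alpha_\pm(0)=\frac12e^{\mp i(\Theta-\pi/4)}+\cN e^{|\Im\Theta|}$. Finally, $\bu(0)=\bv(0)$ and
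$\sigma_\pm^\gamma(0)=\pm i\p_V(0)-\p_V'(0)/(2\p_V(0))$. This proves the theorem.
\end{proof}

\begin{corollary}\label{quant}
Fix $K>0$ and let $L$ be large. If the energies $E$ of an admissible family are eigenvalues, then
$\operatorname{dist}(\Phi_K(E),\Z+\kappa)=O(|E|^{-K})$.
\end{corollary}

\begin{proof}
If $\sin\theta\neq0$, let $Z=\cot\theta/\p_V(0)-\p_V'(0)/(2\p_V(0)^2)=O(X^{-m/2})$. If $\sin\theta=0$, let $Z=0$. By Theorem
\ref{weyl}, the boundary condition at $0$ reads
\[
\sin(\Theta+\arctan Z-\kappa\pi)=\cN e^{|\Im\Theta|}.
\]
This forces $\Im\Theta$ to be bounded. It follows that $\Theta+\arctan Z$ is within $\cN$ of $\pi(\Z+\kappa)$. By Lemma
\ref{series} and \eqref{Phi},
\begin{equation}\label{ThetaPhi}
\Theta+\arctan Z=\pi\Phi_K(E)+O(|E|^{-K})
\end{equation}
for all $E$ as in \eqref{sector}. The claim follows.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{proof1}

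Fix $K$ and take $L$ large. By Lemma \ref{curve1}, Theorem \ref{weyl} holds uniformly for all $E\neq E_X^*$ in
\eqref{sector}. The line spanned by $(u(0),u'(0))$ depends continuously on $E$, so the theorem also holds at $E=E_X^*$.
Hence the conclusion of Corollary \ref{quant} holds for every eigenvalue in \eqref{sector}, and so for every large
eigenvalue.

{\it Step 1: each large integer belongs to exactly one eigenvalue.} We have
$\Phi_K'(E)=(c+o(1))E^{\frac1m-\frac12}$ with $c>0$. Thus $\Re\Phi_K'>0$, and $\Phi_K$ is univalent, in the far part of
\eqref{sector}. For large $n$, the image contains the disk $|t-n-\kappa|\leq\frac14$. On the preimage of this disk, Theorem
\ref{weyl} and \eqref{ThetaPhi} give
\begin{align*}
\frac{u'(0)+u(0)\cot\theta}{\sqrt E\,u(0)}&=\tan\pi\big(\Phi_K(E)-\kappa\big)+o(1)&&\text{if $\sin\theta\neq0$,}\\
-\frac{\sqrt E\,u(0)}{u'(0)}&=\tan\pi\big(\Phi_K(E)-\kappa\big)+o(1)&&\text{if $\sin\theta=0$,}
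\end{align*}
and the denominators do not vanish. These quotients do not depend on the normalization of $u$, so they are holomorphic in
$E$. By Rouch\'e's theorem the preimage contains exactly one eigenvalue $\widehat E_n$, and it is simple. By Corollary
\ref{quant}, every large eigenvalue is one of the $\widehat E_n$, and
\[
\Phi_K(\widehat E_n)=n+\kappa+O(|\widehat E_n|^{-K}).
\]
The arguments of $\widehat E_n$ and of $\widehat E_{n+1}-\widehat E_n=(1+o(1))/\Phi_K'(\widehat E_n)$ tend to $0$. So
$|\widehat E_n|$ is eventually strictly increasing. It remains to show that $\widehat E_n=E_n$.

{\it Step 2: a self-adjoint problem.} Let $V_0=(1+x)^m$, with the Neumann condition if $\kappa=\frac14$ and the Dirichlet
condition if $\kappa=\frac34$. Titchmarsh's theorem \cite{Titchmarsh} on increasing convex potentials applies to $V_0$. It
states that the eigenvalues $E_0<E_1<\cdots$ satisfy
\[
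\frac1\pi\int_{\{V_0<E_n\}}\sqrt{E_n-V_0(x)}\,dx=n+\kappa+o(1).
\]
By \eqref{pkbound} and \eqref{ThetaPhi}, the left side is $\Phi_K(E_n)+o(1)$. So $\widehat E_n=E_n$ for this problem.

{\it Step 3: deformation.} As in \cite{Shin}, we carry the index along a homotopy. For $0\leq t\leq1$ let
$V_t=tV+(1-t)V_0$ and $U_t=tU+(1-t)V_0$. If $\sin\theta\neq0$, replace $\cot\theta$ by $t\cot\theta$. We keep the same
$\beta$, $s$ and $A$.

The bounds \eqref{VU} and, in case (II), \eqref{gevrey} hold uniformly in $t$. In \eqref{limit} the limit becomes
$-tg_{\epsilon_0}$, so Lemma \ref{crit} applies with the same $\vartheta$ and $\eta$. Therefore all the estimates of Sections
\ref{model}--\ref{near} and of Step 1 are uniform in $t$.

Fix $n$ large. The circle
\[
|E|=\tfrac12\big(|\widehat E_n(t)|+|\widehat E_{n+1}(t)|\big)
\]
moves continuously with $t$ and meets no eigenvalue. So the number of eigenvalues inside it is constant. By Step 2 this
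number is $n+1$. Hence $\widehat E_n=E_n$ at $t=1$. \qed

\section{\bf Proof of Theorem \ref{sharp}}\label{proof2}

Suppose that (i) fails for a limit point $\epsilon$. By Lemma \ref{curve2} and Corollary \ref{quant}, $\Im\Phi_K(E_n)$ is
bounded along a subsequence on which $\Im E_n/|E_n|^{\beta/m}\to\epsilon$. Since $\epsilon\neq\epsilon_0$, this contradicts
\eqref{ImPhi}. So (i) holds.

For (ii) we use the norm
\[
\|F\|_A=\sup_x\sum_{k\geq0}\frac{|F^{(k)}(x)|(1+x)^k}{A^kk!^s},
\]
which is submultiplicative by Leibniz's rule. The next lemma creates one eigenvalue.

\begin{lemma}\label{bump}
Let $U$ and $\epsilon$ be as in Theorem \ref{sharp}{\rm(ii)}, let $q_0\in C_c^\infty[0,\infty)$, and let $A>A(\epsilon)$. There
is $c>0$ with the following property. If $\Re E=X^m\to\infty$ and $\Im E/X^\beta\to\epsilon$, then for large $X$ there is
$q_1\in C_c^\infty(cX,X)$ such that $E$ is an eigenvalue for $U+q_0+q_1$, and
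\[
\cA(q_1)=0,\qquad\|q_1\|_A\leq e^{-c\Lambda}.
\]
\end{lemma}

\begin{proof}
Choose $\tau_*\in(0,1)$ and $A_2$ such that, with $g=g_\epsilon(\tau_*)>0$ and $p_*=\sqrt{1-\tau_*^m}$,
\[
A_1:=2\tau_*p_*(s/g)^s<A_2<A .
\]
Apply Lemma \ref{sib} with some $\tau_1\in(\tau_*,1)$. Expanding $\sqrt{E-U}$ to first order in $\delta$, we get
\begin{equation}\label{ImS}
2\Im S(\tau X)=\Lambda\big(G_\epsilon(\tau)+o(1)\big)\quad\text{uniformly for $0\leq\tau\leq\tau_1$.}
\end{equation}
Let $u_2=c_+f_++c_-f_-$ be the $L^2$ solution for $U$. By \eqref{ratio}, \eqref{ThetaPhi} with $V=U$, and \eqref{ImPhi},
\begin{equation}\label{right}
|c_+/c_-|=\exp\big[\Lambda(G_\epsilon(1)+o(1))\big].
\end{equation}

Let $u_1$ be a nonzero solution for $U+q_0$ that satisfies the boundary condition at $0$. Fix $x_1$ to the right of the
support of $q_0$. For $x\geq x_1$ we have $u_1=\alpha_+f_++\alpha_-f_-$ with constants $\alpha_\pm$. Put $k=\sqrt E$, so that
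$\Im k>0$. By the usual Volterra estimate on the fixed interval $[0,x_1]$, the pair $(u_1,u_1'/k)$ is a constant multiple of
$(\cos kx,-\sin kx)$ or of $(\sin kx,\cos kx)$, up to an error $O(e^{x\Im k}/|k|)$ times that constant. Hence
\[
|iku_1-u_1'|\asymp|ku_1|+|u_1'|\quad\text{at $x_1$.}
\]
Also $f_\pm'/f_\pm=\pm ik(1+o(1))$ at $x_1$. By \eqref{ImS} it follows that
\begin{equation}\label{left}
\left|\frac{\alpha_+}{\alpha_-}\right|=\left|\frac{\cW(u_1,f_-)}{\cW(u_1,f_+)}\right|
\leq C\left|\frac{f_-(x_1)}{f_+(x_1)}\right|=e^{o(\Lambda)}.
\end{equation}

Let $I=\{x:|x/X-\tau_*|\leq\varsigma\}$ and $r=\delta Xg/(2sp_*)$. We write $o_*$ for quantities that are arbitrarily small when
$\varsigma$ is small and $X$ is large. For $x\in I$ and $|z-x|\leq r$ we have $z\in\Omega_1$ and
$2|S(z)-S(x)|\leq\Lambda(g/s+o_*)$. Since $|f_+/f_-|\asymp e^{-2\Im S}$, estimates \eqref{ImS}--\eqref{left} give
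\[
\left|\frac{\alpha_+f_+(z)}{\alpha_-f_-(z)}\right|+\left|\frac{c_+f_+(z)}{c_-f_-(z)}\right|
\leq\exp\left[-\Lambda\left(g-\frac gs+o_*\right)\right].
\]
In particular, $u_1$ and $u_2$ have no zeros on $I$. The difference of their logarithmic derivatives is
\[
d:=\frac{u_2'}{u_2}-\frac{u_1'}{u_1}
=\frac d{dz}\left[\log\left(1+\frac{c_+f_+}{c_-f_-}\right)-\log\left(1+\frac{\alpha_+f_+}{\alpha_-f_-}\right)\right].
\]
Cauchy's inequality on the disks of radius $r$ gives, for $x\in I$ and $j\geq0$,
\[
\frac{|d^{(j)}(x)|(1+x)^j}{A^jj!^s}\leq\frac{C(j+1)}r\left(\frac{A_2}A\right)^j\frac{\xi^j}{j!^{s-1}}
\exp\left[-\Lambda\left(g-\frac gs+o_*\right)\right],
\]
where, because $\delta^{-1}=\Lambda^{s-1}$,
\[
\xi=\frac{1+x}{A_2r}=\frac{A_1}{A_2}\left(\frac{g\Lambda}s\right)^{s-1}(1+o_*).
\]
For every $j$,
\[
\frac{\xi^j}{j!^{s-1}}\leq\exp\left[(s-1)\xi^{\frac1{s-1}}\right]
=\exp\left[\Lambda\left(g-\frac gs\right)\left(\frac{A_1}{A_2}\right)^{\frac1{s-1}}(1+o_*)\right].
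\]
As $A_1<A_2<A$, we can fix $\varsigma$ so small that $\|d\|_A\leq e^{-2c\Lambda}$ on $I$ for some $c>0$ and all large $X$.

Let $\chi_0$ be a function of Gevrey order less than $s$ that equals $0$ for $\tau\leq\tau_*-\frac\varsigma2$ and $1$ for
$\tau\geq\tau_*+\frac\varsigma2$. Put $\chi(x)=\chi_0(x/X)$, so that $\|\chi\|_A=O(1)$. On $I$ define
\[
\sigma=(1-\chi)\frac{u_1'}{u_1}+\chi\frac{u_2'}{u_2}.
\]
Both logarithmic derivatives solve the Riccati equation with right side $U-E$. Therefore
\[
\sigma'+\sigma^2=U-E+q_1,\qquad q_1=\chi'd-\chi(1-\chi)d^2 .
\]
The function $\exp\int\sigma$ continues to the left of $I$ as a multiple of $u_1$, and to the right as a multiple of $u_2$. It
is an eigenfunction for $U+q_0+q_1$. The bound on $\|q_1\|_A$ follows from submultiplicativity. Finally, $q_1$ has compact
support and Gevrey order less than $s$, so $\cA(q_1)=0$.
\end{proof}

We now prove (ii). Construct functions $q_1,q_2,\dots$ and indices $j_1<j_2<\cdots$ inductively. At step $\ell$, apply Lemma
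\ref{bump} with $q_0=q_1+\dots+q_{\ell-1}$, with $A=A(\epsilon)+1/\ell$, and with $E=\lambda_{j_\ell}$. Call the resulting function
$q_\ell$. Since $\lambda_{j_\ell}$ is an isolated eigenvalue, there is $\varepsilon_\ell>0$ such that any further perturbation of
supremum norm at most $\varepsilon_\ell$ leaves an eigenvalue within $1/|\lambda_{j_\ell}|$ of it.

At step $\ell$ we take $j_\ell$ so large that the support of $q_\ell$ lies in $[\ell,\infty)$, to the right of the previous
supports, and
\[
\|q_\ell\|_{A(\epsilon)+1/\ell}\leq2^{-\ell}(1+X)^{-\ell}\min\{1,\varepsilon_1,\dots,\varepsilon_{\ell-1}\},\qquad X^m=\Re\lambda_{j_\ell}.
\]
Then $q=\sum q_\ell$ is a Schwartz function, and $U+q$ has an eigenvalue within $1/|\lambda_{j_\ell}|$ of each $\lambda_{j_\ell}$.

Let $A>A(\epsilon)$. The sum of the $q_\ell$ with $A(\epsilon)+1/\ell\leq A$ has finite norm $\|\cdot\|_A$. The finitely many other
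$q_\ell$ have type $0$, and so does $U$. Hence $\cA(U+q)\leq A$ for every $A>A(\epsilon)$. \qed

\appendix
\section{\bf Computing the phase $\Theta$}

\begin{lemma}\label{series}
Let $K>0$ and let $L$ be large. For $E$ as in \eqref{sector}, the function $\Theta$ of \eqref{Theta} differs by $O(|E|^{-K})$
from the sum of the terms of $\Psi$ with exponent at least $-K$.
\end{lemma}

\begin{proof}
Let $\oint_R$ denote the mean of two integrals from $R$ to $2X$, one above and one below $z_0$. We take both paths in
$\Omega\cap\{|z|\geq R\}$, at distance at least $cX$ from $z_0$ and from $E^{1/m}$. Then
\[
\Theta=\int_0^R\p_V\,dx+\oint_R\p_U\,dz .
\]
Write $\ell_\alpha=R^{\alpha+1}/(\alpha+1)$ for $\alpha\neq-1$, and $\ell_{-1}=\log R$.

On the two paths, $z^\mu(E-z^m)^{1/2-l}=O\big(X^{m/2}R^{-(ml-\mu)}\big)$. So, up to $\cN$, we may replace $\p_U$ by the terms of
the second series in \eqref{two} with $ml-\mu<L$. By \eqref{VU}, these terms are the same for $U$ and $V$. For each of them,
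\begin{equation}\label{beta}
\oint_Rz^\mu(E-z^m)^{\frac12-l}\,dz
=J_{l,\mu}(E)-\sum_{i\geq0}(-1)^i\binom{\frac12-l}iE^{\frac12-l-i}\,\ell_{\mu+mi}.
\end{equation}
Indeed, for $l=0$ the left side is the integral from $R$ to $E^{1/m}$, which is entire in $\mu$. For $\Re\mu>-1$, formula
\eqref{beta} is the beta integral over $[0,E^{1/m}]$ minus the binomial expansion of the integral over $[0,R]$. We continue
analytically in $\mu$ and take constant terms at the poles. Differentiation in $E$ then gives \eqref{beta} for $l\geq1$.

On $[0,R]$ we have $D_rE^{1/2-r}=O(X^{(m-mr)/2})$. So, up to $\cN$, we may replace $\p_V$ by the terms of the first series in
\eqref{two} with $r\leq L$. By \eqref{H}, $D_r\sim\sum_{\alpha\leq mr}D_{r,\alpha}x^\alpha$ at infinity, and therefore
\[
\int_0^RD_r\,dx\sim I_r+\sum_\alpha D_{r,\alpha}\ell_\alpha,\qquad I_0=0 .
\]
The two series in \eqref{two} are rearrangements of the same formal expression. Hence
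\[
D_{r,\alpha}=\sum_{l+i=r,\ \mu+mi=\alpha}(-1)^i\binom{\frac12-l}i\,d_{l,\mu}.
\]
It follows that the terms $E^{1/2-r}\ell_\alpha$ with $r\leq L$ and $mr-\alpha<L$ cancel against those in \eqref{beta}. The
remaining terms of this form contribute $\cN$, because
\[
E^{\frac12-r}\ell_\alpha=O\left(X^{\frac12(m+1-mr-(mr-\alpha))}\log X\right)
\]
and the series in \eqref{beta} converge geometrically. We are left with
\[
\Theta=\sum_{ml-\mu<L}d_{l,\mu}J_{l,\mu}(E)+\sum_{r=1}^LI_rE^{\frac12-r}+\cN,
\]
which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bogli} S. B\"ogli, {\it Schr\"odinger operator with non-zero accumulation points of complex eigenvalues},
Comm. Math. Phys. {\bf 352} (2017), 629--639.

\bibitem{Davies} E. B. Davies, {\it Semi-classical states for non-self-adjoint Schr\"odinger operators},
Comm. Math. Phys. {\bf 200} (1999), 35--41.

\bibitem{DLF} A. Deleporte and Y. Le Floch, {\it Regular Bohr--Sommerfeld rules for non-self-adjoint Berezin--Toeplitz
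operators and complex Lagrangian states}, arXiv:2504.00965.

\bibitem{Dynkin} E. M. Dyn'kin, {\it The pseudoanalytic extension}, J. Anal. Math. {\bf 60} (1993), 45--70.

\bibitem{Fedoryuk} M. V. Fedoryuk, {\it Asymptotic Analysis: Linear Ordinary Differential Equations}, Springer, Berlin, 1993.

\bibitem{FN} K. Fedosova and M. Nursultanov, {\it Asymptotic expansion for the eigenvalues of a perturbed anharmonic
oscillator}, arXiv:1902.04545.

\bibitem{HR} B. Helffer and D. Robert, {\it Asymptotique des niveaux d'\'energie pour des hamiltoniens \`a un degr\'e de
libert\'e}, Duke Math. J. {\bf 49} (1982), 853--868.

\bibitem{Ishkin} Kh. K. Ishkin, {\it On the spectral instability of the Sturm--Liouville operator with a complex potential},
Differ. Equ. {\bf 45} (2009), 494--509.

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer, Berlin, 1966.

\bibitem{MS} B. Mityagin and P. Siegl, {\it Local form-subordination condition and Riesz basisness of root systems},
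arXiv:1608.00224.

\bibitem{MSV} B. Mityagin, P. Siegl and J. Viola, {\it Differential operators admitting various rates of spectral projection
growth}, arXiv:1309.3751.

\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{Rouby} O. Rouby, {\it Bohr--Sommerfeld quantization conditions for non-selfadjoint perturbations of selfadjoint
operators in dimension one}, arXiv:1511.06237.

\bibitem{Shin05} K. C. Shin, {\it Half-line non-self-adjoint Schr\"odinger operators with polynomial potentials: Asymptotics of
eigenvalues}, arXiv:math/0502522.

\bibitem{Shin} K. C. Shin, {\it Asymptotics of eigenvalues of non-self adjoint Schr\"odinger operators on a half-line},
arXiv:1001.5120.

\bibitem{Shin10} K. C. Shin, {\it Anharmonic oscillators in the complex plane, $\mathcal{PT}$-symmetry, and real eigenvalues},
arXiv:1008.0905.

\bibitem{Sibuya} Y. Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial
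Coefficient}, North-Holland, Amsterdam, 1975.

\bibitem{Titchmarsh} E. C. Titchmarsh, {\it On the asymptotic distribution of eigenvalues}, Quart. J. Math. Oxford (2)
{\bf 5} (1954), 228--240.

\bibitem{Voros} A. Voros, {\it Exact resolution method for general 1D polynomial Schr\"odinger equation},
arXiv:math-ph/9903045.

\end{thebibliography}

\end{document}
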